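\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Vt}{V_{\mathrm{tet}}}
\newcommand{\Vo}{V_{\mathrm{oct}}}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\vol}{vol}
\title{How much volume canonical genus allows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the least upper bound for the volumes of hyperbolic knots of canonical genus $g$. It is given, for every $g$, by a maximum over the triangulations of the sphere with $2g+1$ vertices, and it equals $(8\Vo+20\Vt)g-\frac{11\pi}{5}\log g+O(1)$. The same logarithm is the sharp correction to the Agol--Thurston bound on volume in terms of twist number.
\end{abstract}

\maketitle

\section{Introduction}

Seifert's algorithm [Se] turns a diagram of a knot $K$ into an orientable surface bounded by $K$. The least genus obtained in this way, over all diagrams, is the \emph{canonical genus} $g_c(K)$. It is at least the genus of $K$. The two agree when $K$ is alternating, since the algorithm applied to an alternating diagram gives a surface of least genus [Cr],[Mu].

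Write $\Vt=1.01494\ldots$ and $\Vo=3.66386\ldots$ for the volumes of the regular ideal tetrahedron and octahedron. Brittenham [Br] showed that a hyperbolic knot of canonical genus $g$ has volume less than $120g\Vt$. So
\[
\cV(g)=\sup\{\vol(S^3\setminus K): K\text{ a hyperbolic knot},\ g_c(K)=g\}
\]
is finite, and one would like to know what it is.

Stoimenow [St] lowered Brittenham's estimate, and computed $\cV(1)$ and $\cV(2)$ numerically. Agol and D.~Thurston [La, Appendix] bounded the volume of a link with $t$ twist regions by $10\Vt(t-1)$, which Egorov and Vesnin [EV] improved to $10\Vt(t-1.4)$ for $t>8$. The crossings of a diagram of genus $g$ fall into at most $6g-3$ twist classes [STV], so these results give a bound of about $60.9g$. Stoimenow and Vdovina [SV] described the diagrams with $6g-3$ classes by means of 3-connected planar trivalent graphs. We also recall a preprint of Stoimenow, which we have not been able to consult, relating the maximal volume and its growth rate to links built from these graphs. We therefore claim no novelty for the passage from knots to trivalent graphs. Once that passage is made, the linear growth rate below is the one suggested by the hexagonal example of Agol and Thurston. Our main contribution is to go beyond the linear term, with matching upper and lower bounds.

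A simplicial triangulation $T$ of $S^2$ is the tangency pattern of a circle packing, unique up to M\"obius transformations and reflections [Th, Chapter 13]. Add, for each face of $T$, the \emph{dual circle} through its three points of tangency. The planes in $\mathbb H^3$ bounded by all of these circles cut out a right-angled ideal polyhedron $P(T)$, whose volume we call $W(T)$. We also count the double of a triangle as a triangulation, with $W=0$. For $n\ge3$ put
\[
M(n)=\max\{W(T): T\text{ has $n$ vertices}\}.
\]

\begin{theorem}
{\rm(a)} For every $g\ge1$,
\[
\cV(g)=(8g-4)\Vo+2M(2g+1).
\]
No knot attains this supremum, and alternating knots of genus $g$ come arbitrarily close to it.

{\rm(b)} A hyperbolic knot of canonical genus $g\ge2$ has volume less than
\[
(8\Vo+20\Vt)\,g-40\Vt\ \approx\ 49.61g-40.60 .
\]
The coefficient of $g$ cannot be lowered, and with this coefficient the constant term cannot be lowered either.

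{\rm(c)} There is a constant $C$ such that, for every $g\ge1$,
\[
\Big|\,\cV(g)-(8\Vo+20\Vt)\,g+\frac{11\pi}{5}\log g\,\Big|\le C .
\]
\end{theorem}

The proof also finds the second term in the bound of Agol and Thurston.

\begin{corollary}
A hyperbolic link with a connected, prime, twist-reduced diagram having $t\ge2$ twist regions has volume less than
\[
2M(t+2)=10\Vt\,t-\frac{11\pi}{5}\log t+O(1).
\]
For every $t\ge 2$, there are links with diagrams having at most $t$ twist regions whose volumes come arbitrarily close to $2M(t+2)$.
\end{corollary}

\section{Outline and flattening the surface}

In this section we redraw a canonical Seifert surface as a system of twisted bands along the dual graph of a triangulation. In \S2 we encircle the bands, compute the volume of the resulting link, and prove (a). In \S3 we express the amount by which $W(T)$ falls short of $5\Vt(n-2)$ as an energy, and prove (b) apart from the optimality of the slope. The remaining statements follow from the next result, whose two halves occupy \S4 and \S5.

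\begin{proposition}
$M(n)=5\Vt\,n-\frac{11\pi}{10}\log n+O(1)$.
\end{proposition}

Let $G$ be a connected graph in $S^2\subset S^3$, and let $k$ assign an integer $k_e$ to each edge. We write $F(G,k)$ for the surface made from a regular neighborhood of $G$ in $S^2$ by putting $k_e$ half twists into the band along $e$. The first step of the following proof is a version of Hirasawa's flattening of canonical surfaces [Hi]; for the second, compare [SV].

\begin{lemma}\label{flat}
A knot of canonical genus $g\ge1$ bounds a surface $F(G,k)$ with $G$ dual to a triangulation having $2g+1$ vertices.
\end{lemma}

\begin{proof}
Take a diagram realizing the canonical genus, and let its Seifert circles bound disjoint disks below the projection sphere $S^2$. Shrink each disk, within itself, to a narrow strip hanging from an arc of its boundary that contains all of the band attachments. Near each attachment, swing the strip up into $S^2$, on the side away from the band. Between consecutive attachments the strip then either lies flat or makes a half twist. The surface now has the form $F(G,k)$, where $G$ has rank $2g$ and valences at most three. Retracting free ends and erasing vertices of valence two makes $G$ trivalent. It then has $2g+1$ complementary regions.

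The dual $G^*$ divides $S^2$ into triangles, but it may have loops or parallel edges. We remove these using two moves, which preserve the isotopy class of the surface.

Suppose that the edge $e^*$ dual to $e$ is a loop, or one of a parallel pair. The loop or pair is a simple closed curve crossing $G$ once or twice. Rotate one side of this curve through $\pi$, about an axis in $S^2$ through the crossing points. This reflects that side, leaves the abstract graph $G$ unchanged, and changes $k_e$ by $\pm1$, as we choose. It does not change the number of loops of $G^*$, or the number of parallel pairs when there are no loops, since these count the edge cuts of $G$ of sizes one and two. Repeating this move, we arrange that $k_e=0$. The band along $e$ and the disks at its two ends now form one flat disk, which we can divide in the other direction. This second move flips the diagonal $e^*$.

If $G^*$ has loops, take $e^*$ to be an innermost one. The triangle just inside $e^*$ has its third vertex strictly inside, since otherwise its other sides would be loops. So the flipped edge is not a loop, and the number of loops drops. If there are no loops, take $e^*$ in a parallel pair. The two triangles on $e^*$ have their third vertices strictly on opposite sides of the pair, so these vertices are distinct and not adjacent. The flip creates no loop and reduces the number of parallel pairs. When the process stops, $G^*$ is simplicial or is the double of a triangle.
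\end{proof}

\section{Building the links and the knots}

We can \emph{glue} two triangulations $T_1$ and $T_2$ by removing a face from each and identifying the two boundaries in any way. For the result $T$ we have
\begin{equation}\label{add}
W(T)=W(T_1)+W(T_2),
\end{equation}
because the plane through the three points of tangency of the common triangle cuts $P(T)$ into $P(T_1)$ and $P(T_2)$. When $T$ is a tetrahedron, $P(T)$ is the regular ideal octahedron. So subdividing a face into three adds $\Vo$ to $W$.

Let $G$ be dual to a triangulation $T$ with $n$ vertices. Form a link $L$ by adding to $\partial F(G,k)$ a small unknotted circle around each band. This is a fully augmented link. Its complement depends only on $k$ modulo $2$, and Dehn filling the added circles yields the complement of $\partial F(G,k')$ for any $k'\equiv k\pmod 2$.

We use the decomposition of [La, Appendix], in the form given in [Pu, \S2]. The projection sphere and the disks bounded by the added circles cut the complement of a fully augmented link into two identical ideal polyhedra. Each has a white face for every region of the projection sphere, and a shaded triangular face for each side of each disk. Half twists affect only the gluing. The \emph{nerve} has a vertex for each white face and a triangle for each shaded face. When the nerve is a simplicial triangulation $T'$, two copies of $P(T')$ give the complement its complete hyperbolic structure.

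For our link, the white faces correspond to the regions of $G$ and the vertices of $G$. The side of the disk at $e$ that faces a vertex $x$ meets the white face of $x$ and those of the two regions adjacent to $e$. The nerve is therefore $T$ with each of its $2n-4$ faces subdivided into three. So $L$ is hyperbolic, and by \eqref{add},
\begin{equation}\label{volL}
\vol(S^3\setminus L)=(4n-8)\Vo+2W(T).
\end{equation}

By Thurston's theorems [Th, 5.8.2 and 6.5.6], a hyperbolic Dehn filling has strictly smaller volume than the unfilled manifold. Moreover, as all of the slopes tend to infinity, the fillings are eventually hyperbolic and their volumes converge to that of the unfilled manifold. Lemma \ref{flat} and \eqref{volL} now show that every hyperbolic knot of canonical genus $g$ has volume less than $(8g-4)\Vo+2M(2g+1)$.

To show that this is sharp, we need $F(G,k)$ to be orientable with connected boundary. A \emph{rotation system} on $G$, that is, a cyclic order of the edges at each vertex, thickens $G$ to an oriented surface. The graph is \emph{upper embeddable} if some rotation system gives at most two boundary components. If the rank of $G$ is even, the number of components is odd, and so must then be one.

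\begin{lemma}\label{upper}
For every $n\ge3$ there is a triangulation $T$ with $n$ vertices and $W(T)=M(n)$ whose dual is upper embeddable.
\end{lemma}

\begin{proof}
For $n=3$ the dual is the theta graph, which thickens to a punctured torus. For $n\ge4$, cut a maximizing triangulation along separating triangles until none remain. The dual of each piece is $K_4$, which is upper embeddable, or is cyclically 4-edge-connected, and so is upper embeddable by the theorem of Payan and Xuong [PX]. By \eqref{add}, we may glue the pieces back together in any way without changing $W$. So it is enough to show that, if $T_1$ and $T_2$ have upper embeddable duals $G_1$ and $G_2$, then so does some gluing of them.

Thicken $G_1$ and $G_2$ so that each has at most two boundary components. For a vertex $x$, define a permutation $\rho_x$ of its three edges by setting $\rho_x(e)=e'$ if the oriented boundary, leaving $x$ along $e$, first returns to $x$ along $e'$. If $\sigma_x$ is the rotation at $x$, the boundary components through $x$ correspond to the cycles of $\sigma_x\rho_x$.

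We claim that each $G_i$ has a vertex $x_i$ that meets every boundary component and has $\rho_{x_i}\ne1$. If there are two components, some vertex meets both, by connectedness. There $\sigma_x\rho_x$ has two cycles, so $\rho_x\neq1$. If there is one component, choose $x$ and $e$ so that the path of first return traverses as few edges as possible. If this path came back along $e$, it would visit the other end of $e$ twice, and so would contain a shorter path of first return. Hence $\rho_x(e)\neq e$.

Glue $T_1$ and $T_2$ along the faces dual to $x_1$ and $x_2$, keeping the rotations at all other vertices. The gluing identifies the edges at $x_1$ with those at $x_2$, by any bijection we like. The new boundary components correspond to the cycles of $\rho_{x_2}\rho_{x_1}$. Since $\rho_{x_2}$ has at least two conjugates, we can choose the bijection so that this product is not the identity. It then has at most two cycles.
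\end{proof}

Take $T$ from Lemma \ref{upper} with $n=2g+1$, and a rotation system on its dual $G$ with one boundary component. Choose $k_e$ to be odd exactly when the rotation system agrees with the planar one at just one end of $e$. Then $F(G,k)$ is orientable of genus $g$, and bounds a knot $K$. If all $k_e$ are positive, the evident diagram of $K$ is alternating, and $F(G,k)$ is the surface that Seifert's algorithm builds from it. By [Cr],[Mu], the genus and canonical genus of $K$ are both $g$. As the $k_e$ tend to infinity with these parities, $K$ becomes hyperbolic and its volume tends to \eqref{volL}. This proves part (a) of the Theorem.

The same reasoning reduces the Corollary to the Proposition. By [Pu, \S2], augmenting a diagram as in the Corollary gives a hyperbolic link whose nerve is simplicial with $2t$ faces, and so with $t+2$ vertices. Its volume is at most $2M(t+2)$. Conversely, a simplicial triangulation with $2t$ faces is the nerve of a fully augmented link with $t$ added circles whenever its dual has a perfect matching [Pu, \S2], and Petersen's theorem provides one. Long Dehn fillings of this link give the required examples.

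\section{Turning volume into energy}

Fix a triangulation $T$ with $n\ge4$ vertices, and an edge $ab$. A \emph{corner} is a pair $(v,t)$, where $t$ is a face and $v$ is a vertex of $t$. An \emph{angle system} assigns a number $\alpha_{v,t}\in[0,\pi]$ to each corner, so that the sum in each face is $\pi$, the sums at $a$ and at $b$ are $0$, and the sum at every other vertex is $2\pi$. With $\Lambda(\theta)=-\int_0^\theta\log|2\sin s|\,ds$, put
\[
f(\alpha)=\Lambda\Big(\frac\alpha2\Big)+\Lambda\Big(\frac{\pi-\alpha}2\Big),\qquad\text{so that}\quad
f'(\alpha)=\frac12\log\cot\frac\alpha2,\quad f''(\alpha)=\frac{-1}{2\sin\alpha}.
\]
We have $f(0)=f(\pi)=0$, $f(\pi/3)=\frac56\Vt$ and $f(\pi/2)=\frac14\Vo$. The next lemma is a case of the variational principle for circle packings [CV],[Ri],[BS].

\begin{lemma}\label{var}
$W(T)$ is the maximum of $\sum f(\alpha_{v,t})$ over all angle systems.
\end{lemma}

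\begin{proof}
Move the point of tangency of the circles $a$ and $b$ to infinity. These two circles and the dual circles of the two faces on $ab$ become lines bounding a rectangle. Let $\alpha_{v,t}$ be the angle of the arc of the circle $v$ that borders the gap $t$, with $\alpha_{v,t}=0$ for $v=a,b$. This is an angle system.

Call a corner \emph{free} if $v\ne a,b$ and $t$ does not contain $ab$. The other corners have angle $0$ or $\pi$, and have the same angle in every angle system. The rectangle is tiled by right-angled kites, one for each free corner, spanned by the centers of the circle $v$ and the dual circle $t$ and by their two points of intersection. A kite consists of two isosceles triangles, with apex angles $\alpha$ and $\pi-\alpha$ at the centers. The part of $P(T)$ above such a triangle with apex angle $\theta$ has volume $\Lambda(\theta/2)$ [Mi]. Hence $W(T)=\sum f(\alpha_{v,t})$.

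If $r_v$ and $r_t$ are the radii of the two circles, then $\cot(\alpha_{v,t}/2)=r_v/r_t$. For any other angle system $\alpha'$, concavity gives
\[
\sum f(\alpha'_{v,t})-\sum f(\alpha_{v,t})\le\frac12\sum_{\text{free}}(\log r_v-\log r_t)(\alpha'_{v,t}-\alpha_{v,t}).
\]
The right side vanishes, since $\alpha$ and $\alpha'$ have the same sums at each vertex and in each face.
\end{proof}

If $n\ge5$, no two vertices of degree three are adjacent, so we may choose $a$ and $b$ of degree at least four. The two faces on $ab$ contribute nothing to $W(T)$. At least four faces contain just one of $a$ and $b$, and each contributes at most $2f(\pi/2)=\frac12\Vo$. Every other face contributes at most $3f(\pi/3)=\frac52\Vt$, which is larger. Therefore
\[
M(n)\le 2\Vo+5\Vt(n-5)\qquad(n\ge5),
\]
with equality for $n=5$ by \eqref{add}. With part (a), this gives the inequality in (b), and shows that its right side equals $\cV(2)$ when $g=2$. The optimality of the slope will follow from (c).

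Now write $\alpha_{v,t}=\frac\pi3+\delta_{v,t}$, and set
\[
h(\delta)=f(\tfrac\pi3)+f'(\tfrac\pi3)\delta-f(\tfrac\pi3+\delta),\qquad -\tfrac\pi3\le\delta\le\tfrac{2\pi}3 .
\]
From the formula for $f''$,
\begin{equation}\label{h}
h(\delta)\ge\frac{\delta^2}4,\qquad h(\delta)=\frac{\delta^2}{2\sqrt3}+O(|\delta|^3).
\end{equation}
There are $6n-12$ corners, and the $\delta_{v,t}$ sum to zero in each face. So Lemma \ref{var} says that
\begin{equation}\label{energy}
E(T):=5\Vt(n-2)-W(T)=\min\sum h(\delta_{v,t}),
\end{equation}
the minimum being over all angle systems. We call $E(T)$ the \emph{energy}. The Proposition asserts that the least energy of a triangulation with $n$ vertices is $\frac{11\pi}{10}\log n+O(1)$.

\section{Bounding the energy from below}

Make each face of $T$ a unit equilateral triangle, and call the resulting surface $X$. Let $S$ consist of $a$, $b$ and all vertices whose degree is not six, and let $N=|S|$. Then $X\setminus S$ is flat, and the curvature at a vertex $v$ is $2\pi\kappa_v$, where $\kappa_v=1-\frac16\deg v$. Euler's formula gives
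\[
\sum_{p\in S}\kappa_p=2,\qquad \sum_{p\in S}\deg p=6N-12 .
\]
In every angle system the \emph{charge} $q_v=\sum_{t\ni v}\delta_{v,t}$ equals $2\pi\kappa_v$ for $v\ne a,b$, and $2\pi(\kappa_v-1)$ for $v=a,b$. In particular it vanishes off $S$. All constants in this section are independent of $T$, and balls are closed.

We first show that suitable functions on $X$ give lower bounds for the energy.

\begin{lemma}\label{test}
There are constants $c,C_1>0$ such that, for every Lipschitz function $u$ on $X$ that is constant on each ball $B(p,4)$ with $p\in S$,
\[
E(T)\ \ge\ cN+\sum_{p\in S}q_pu(p)-\int_X\big(|\nabla u|^2+C_1|\nabla u|^3\big).
\]
\end{lemma}

\begin{proof}
Take the minimizing angle system. By \eqref{h} and the Cauchy--Schwarz inequality, the corners at a point $p\in S$ contribute at least $q_p^2/(4\deg p)\ge\pi^2/252$ to the energy. This accounts for the term $cN$.

By \eqref{h}, $s\delta-h(\delta)$ can be positive only if $|\delta|\le4|s|$. So there is a constant $C_0>0$ such that, for all real $s$ and all admissible $\delta$,
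\begin{equation}\label{young}
s\delta\le h(\delta)+\Psi(s),\qquad\text{where }\Psi(s)=\tfrac{\sqrt3}2s^2+C_0|s|^3 .
\end{equation}

Let $H$ be the Voronoi hexagon of the unit triangular lattice, of area $\sqrt3/2$ and circumradius $1/\sqrt3$. It is invariant under rotation by $\pi/3$, so it determines a subset of each tangent plane of $X\setminus S$. If $d(y,S)>1$, let $\bar u(y)$ be the mean of $u\circ\exp_y$ over $H$. Otherwise let $\bar u(y)=u(y)$. Then $\bar u=u(p)$ on $B(p,3)$ for $p\in S$. Writing $m_t$ for the center of the face $t$, we have
\[
\sum_{p\in S}q_pu(p)=\sum_v q_v\bar u(v)=\sum_{(v,t)}\delta_{v,t}\big(\bar u(v)-\bar u(m_t)\big).
\]
Corners with $d(v,S)\le2$ contribute zero. We apply \eqref{young} to the rest, none of which is at a point of $S$. It remains to show that the sum of $\Psi(\bar u(v)-\bar u(m_t))$ over these corners is at most the integral in the statement.

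Develop $X$ into the plane near $v$, and let $w$ be the vector from $m_t$ to $v$. By Jensen's inequality,
\[
\Psi\big(\bar u(v)-\bar u(m_t)\big)\le\frac2{\sqrt3}\int_0^1\!\!\int_H\Psi\big(w\cdot\nabla u(m_t+\sigma w+z)\big)\,dz\,d\sigma .
\]
At a given point of $X\setminus S$ there are six possibilities $w_1,\dots,w_6$ for $w$. They have length $1/\sqrt3$ and are equally spaced, so $\sum_j(w_j\cdot\xi)^2=|\xi|^2$ for every vector $\xi$. In the plane, the corners with a given $w$ form one orbit of the lattice, and the lattice translates of $H$ tile. Developing from a point $x\in X$, we see that for fixed $\sigma$ and $j$, almost every $x$ occurs as $m_t+\sigma w+z$ with $w=w_j$ for at most one corner and one $z$. The sum is therefore at most
\[
\frac2{\sqrt3}\int_X\sum_{j=1}^6\Psi(w_j\cdot\nabla u)\le\int_X\big(|\nabla u|^2+C_1|\nabla u|^3\big).\qedhere
\]
\end{proof}

We will build $u$ by letting balls around the points of $S$ grow and merge. This idea comes from the lower bounds of Jerrard [Je] and Sandier [Sa] for Ginzburg--Landau vortices. Here the charges also curve the surface, so we measure a union of balls by its perimeter. We control the perimeter with the classical inequality for parallel curves [Fi],[BZ], and include a proof of the case we need. For $A\subset X$ put $\kappa(A)=\sum_{p\in S\cap A}\kappa_p$, and let $A_s$ be the closed $s$-neighborhood of $A$.

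\begin{lemma}\label{par}
Let $A$ be a connected union of balls centered at points of $S$, which contains $B(p,4)$ for each $p\in S\cap A$. Let $\ell(0)$ be the length of $\partial A$, and for $s>0$ let $\ell(s)$ be the length of $\{x:d(x,A)=s\}$. If $A_{s_0}\cap S=A\cap S$, and $A_s\ne X$ for $s<s_0$, then
\[
\ell(s_0)\le\ell(0)+2\pi\big(1-\kappa(A)\big)s_0 .
\]
\end{lemma}

\begin{proof}
A shortest path from a point of $A_{s_0}\setminus A$ to $A$ continues as a shortest path to the center of one of the balls. It is straight until it first meets $S$, which happens at least $4$ units after it enters $A$. Such straight segments have bounded length, so they come in finitely many families. In flat charts, the distance to $A$ is thus given on finitely many semialgebraic pieces by functions $|x-p|-\rho$ with $\rho\ge4$. In particular, each level set is a finite union of circular arcs and points.

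Let $0\le s_1<s_2\le s_0$. Sliding along these shortest paths carries the arcs of level $s_2$ into level $s_1$, or into $\partial A$ if $s_1=0$. This map is injective, because shortest paths do not branch at flat points, and it multiplies lengths by at least $(4+s_1)/(4+s_2)$. So $\ell(s)/(4+s)$ is nonincreasing, and it suffices to bound $\ell'$ almost everywhere.

For all but finitely many $s$, the level set is the boundary of the subsurface $A_s$, and consists of disjoint simple closed curves whose arcs vary smoothly with $s$. Since $A_s$ is a union of balls, the arcs meet at re-entrant corners, with turning angles $-\theta_j$, where $0\le\theta_j<\pi$. If $\Theta$ is the total geodesic curvature of the arcs, the Gauss--Bonnet theorem gives
\[
\ell'(s)=\Theta-\sum2\tan\frac{\theta_j}2\le\Theta-\sum\theta_j=2\pi\big(\chi(A_s)-\kappa(A)\big).
\]
Finally $\chi(A_s)\le1$, since $A_s$ is connected and has boundary.
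\end{proof}

We now describe the growth. At time $\tau=0$, take the balls $B(p,4)$ for $p\in S$. Every point of their union is joined to its nearest point of $S$ by a straight segment. The cone angles at $S$ sum to less than $2\pi N$, so the union has perimeter at most $8\pi N$ and area at most $16\pi N$. At any time, we call the components of the union of the balls \emph{clusters}. The points $a$ and $b$ always lie in the same cluster, which we call $A^*$.

Fix $C_2=\max(8\pi,3\pi C_1)$ and $\varepsilon=1/(200N)$. For a cluster $A$ at time $\tau$, set
\[
\lambda_A=C_2N\,|A\cap S|\,e^\tau,\qquad \mu_A=\max\big(1-\kappa(A),\varepsilon\big),\qquad\varphi_A=\frac1{2\pi}\sum_{p\in A\cap S}q_p .
\]
Thus $\varphi_{A}=\kappa(A)$ for $A\ne A^*$, and $\varphi_{A^*}=\kappa(A^*)-2$. Since $\sum_S|\kappa_p|\le2N$, we have $|\varphi_A|\le3N$.

Let the radii of all the balls in $A$ increase at the rate $\lambda_A/(2\pi\mu_A)$. When clusters touch, they merge, and a new \emph{stage} begins with the new rates. After at most $N$ stages the balls cover $X$, at a time that we call $\tau_*$.

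The perimeter of $A$ never exceeds $\lambda_A$. This is true at time $0$. It persists through a stage by Lemma \ref{par}, because $\lambda_A$ increases by $2\pi\mu_As$ while the radii increase by $s$. It persists through a merger because $\lambda_A$ is additive. The same bound applies to the level sets in Lemma \ref{par}, so by the coarea formula $A$ gains area at a rate of at most $\lambda_A^2/(2\pi\mu_A)$. Since $\sum_A\lambda_A=C_2N^2e^\tau$ and $\mu_A\ge\varepsilon$, the area of $X$ is $O(N^5e^{2\tau_*})$. That is,
\begin{equation}\label{time}
\tau_*\ge\tfrac12\log n-\tfrac52\log N-O(1).
\end{equation}

The coefficient of the logarithm comes from the next lemma.

\begin{lemma}\label{rate}
For all $\tau\in[0,\tau_*]$ outside a set of measure at most $1$, we have
\[
\sum_A\frac{\varphi_A^2}{\mu_A}\ge\frac{22}5 .
\]
\end{lemma}

\begin{proof}
First consider a stage, beginning at time $\tau_0$, in which $\kappa(A^*)=2$. Lengths are nonnegative, so by Lemma \ref{par} the radii in $A^*$ can increase during this stage by at most $\lambda_{A^*}(\tau_0)/2\pi$. By time $\tau$ they have increased by $\lambda_{A^*}(\tau_0)(e^{\tau-\tau_0}-1)/(2\pi\varepsilon)$. So the stage lasts at most $\varepsilon$, and all such stages together last at most $N\varepsilon\le1$.

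Now suppose that $\kappa(A^*)\ne2$. All of the numbers $\kappa(A)$ lie in $\frac16\mathbb Z$. If some cluster has $\kappa(A)\ge1$, then $|\varphi_A|\ge\frac16$ and $\mu_A=\varepsilon$, so this term alone is at least $200/36>22/5$. Otherwise $\mu_A=1-\kappa(A)$ for every cluster. For $\kappa\in\frac16\mathbb Z$ with $\kappa<1$,
\[
\frac{(\kappa-2)^2}{1-\kappa}=4+\frac{\kappa^2}{1-\kappa}\qquad\text{and}\qquad\frac{\kappa^2}{1-\kappa}\ge\frac\kappa5 .
\]
Since $\sum_A\kappa(A)=2$, the sum is at least $4+\frac25$.
\end{proof}

Define
\[
u(x)=\int_0^{\tau_*}\sum_A\frac{\varphi_A}{2\mu_A}\,\mathbf 1_A(x)\,d\tau ,
\]
where the sum is over the clusters at time $\tau$. Each stage contributes, for each cluster present at its start, a Lipschitz function of the distance to that cluster. So $u$ is Lipschitz, and it is constant on each $B(p,4)$. Directly from the definition,
\[
\sum_{p\in S}q_pu(p)=\pi\int_0^{\tau_*}\sum_A\frac{\varphi_A^2}{\mu_A}\,d\tau .
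\]
At almost every point first reached by the cluster $A$ at time $\tau$, we have $|\nabla u|=\pi|\varphi_A|/\lambda_A$. Our choice of $C_2$ then gives $C_1|\nabla u|\le e^{-\tau}$. Using the bound on the rate at which $A$ gains area, we obtain
\[
\int_X\big(|\nabla u|^2+C_1|\nabla u|^3\big)\le\frac\pi2\int_0^{\tau_*}(1+e^{-\tau})\sum_A\frac{\varphi_A^2}{\mu_A}\,d\tau .
\]
Lemmas \ref{test} and \ref{rate} now yield
\[
E(T)\ge cN+\frac\pi2\int_0^{\tau_*}(1-e^{-\tau})\sum_A\frac{\varphi_A^2}{\mu_A}\,d\tau\ge cN+\frac{11\pi}5(\tau_*-2).
\]
By \eqref{time}, this is at least $\frac{11\pi}{10}\log n+cN-\frac{11\pi}2\log N-O(1)$. The function $cN-\frac{11\pi}2\log N$ is bounded below, so
\begin{equation}\label{lower}
E(T)\ge\frac{11\pi}{10}\log n-O(1)
\end{equation}
for every triangulation $T$ with $n$ vertices.

\section{Building triangulations of small energy}

The proof of Lemma \ref{rate} suggests using twelve widely separated vertices of degree five, with all other vertices of degree six. To keep the error bounded, we must do this for every large $n$.

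Let $m=\lfloor\sqrt{n/12}\rfloor$, and write
\[
n-2=6m(m+y)-j,\qquad 0\le j<6m,
\]
with $y$ and $j$ integers. Then $y=m+O(1)$. Every nonnegative integer has the form $x_1^2+3z_1^2+x_2^2+3z_2^2$ [Ra]; write $j$ in this way. For $i=1,2$, take a lattice triangle of side $3m$, and cut off its three corners along lattice triangles of sides
\[
m+x_i-z_i,\qquad m+2z_i,\qquad m-x_i-z_i .
\]
What remains is a hexagon of perimeter $6m$, with sides $m+O(\sqrt m)$, made of $6m^2-2(x_i^2+3z_i^2)$ unit triangles. Join the two hexagons by a cylinder of circumference $6m$ made of $y$ rows of unit triangles. Position them so that some lattice line across the cylinder runs from a corner of one to a corner of the other.

The result is a simplicial triangulation $T$ with $12m^2-2j+12my=2n-4$ faces, and so with $n$ vertices. The twelve corners of the hexagons have degree five, and all other vertices have degree six. Let $X$ be the associated equilateral surface. Choose the edge $ab$ within a bounded distance of the centroid of the first hexagon, and let $o$ be its midpoint. We call $o$ and the twelve vertices of degree five the \emph{marked points}.

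Cone the first hexagon from $o$ and the second from its centroid, and cut the cylinder into twelve triangles with vertices at the marked points. This divides $X$ into $24$ Euclidean triangles with sides $m+O(\sqrt m)$. Mapping them affinely to unit equilateral triangles gives a homeomorphism from $X$ to a fixed surface $X_0$. For large $m$, it is $2$-bi-Lipschitz once $X$ is rescaled by $1/m$, and the balls of radius $m/4$ about the marked points are disjoint standard cones.

In polar coordinates $(r,\theta)$ about the marked points, consider the model forms
\[
\tfrac15\,d\theta\quad\text{at a vertex of degree five},\qquad -2\,d\theta\quad\text{at }o .
\]
Their periods are $\pi/3$ and $-4\pi$, and the thirteen periods sum to zero. So we may fix a smooth closed $1$-form with these periods on the complement of the marked points in $X_0$. Its pullback to $X$ has norm $O(1/m)$ outside the balls $r<m/8$. On each annulus $m/8\le r\le m/4$ it differs from the model by $d\psi$, where $\psi=O(1)$ and $|d\psi|=O(1/m)$. Multiplying $\psi$ by a cutoff function, we splice the two together. We obtain a form $\omega$ that, away from the marked points, is locally the differential of a Lipschitz function. It equals the model where $r\le m/8$, and has norm $O(1/m)$ elsewhere.

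For a corner $(v,t)$, let $\delta_{v,t}$ be the integral of $\omega$ along the arc in $t$ of the circle of radius $\frac12$ about $v$, taken counterclockwise. For an arc ending at $o$ this is an improper integral. We check that $\alpha=\frac\pi3+\delta$ is an angle system.

The circles about $a$ and $b$ pass through $o$. By the inscribed angle theorem, $\delta=-\pi/3$ at all corners at $a$ and $b$, so the angles there vanish. In a face containing $ab$, the third arc subtends the angle $-\pi/3$ at $o$, so it has $\delta=2\pi/3$. In any other face the three arcs bound a region without marked points. So the $\delta_{v,t}$ sum to zero in every face. At a vertex $v\ne a,b$ they sum to the period of $\omega$, which is $\pi/3$ in degree five and $0$ in degree six. So the angles at $v$ sum to $2\pi$.

It remains to see that the angles are nonnegative. Near $o$, use a complex coordinate $\zeta$ centered at $o$. The derivative of $\zeta\mapsto1/\zeta$ has argument $\pi-2\theta$. So, for $v\ne a,b$, the number $\frac\pi3+\delta_{v,t}$ is the angle of the image of our arc under this map, and is positive. Near a vertex of degree five, $\theta$ varies by less than $\pi$ over a face, so $|\delta|\le\pi/5$. Everywhere else $\delta=O(1/m)$.

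We now estimate the energy. Let $t$ be a face at distance $r$ from a marked point, where $2\le r\le m/8-1$. Up to an error $O(r^{-2})$, its three numbers $\delta_{v,t}$ are the values of $\omega$, taken at the center of $t$, on three equally spaced vectors of length $\frac12$. So $\sum_{v\in t}\delta_{v,t}^2=\frac38|\omega|^2+O(r^{-3})$. Since $t$ has area $\sqrt3/4$, formula \eqref{h} gives
\[
\sum_{v\in t}h(\delta_{v,t})=\frac14\int_t|\omega|^2+O(r^{-3}).
\]
These errors have a bounded sum. The remaining faces also contribute $O(1)$: a bounded number lie near the marked points, and each of the $O(m^2)$ others contributes $O(m^{-2})$. Hence, by \eqref{energy},
\[
E(T)\le\frac14\Big(12\cdot\frac1{25}\cdot\frac{5\pi}3+4\cdot2\pi\Big)\log m+O(1)=\frac{11\pi}{10}\log n+O(1).
\]
Together with \eqref{lower}, this proves the Proposition. Putting $n=2g+1$ in part (a) gives (c), and with it the rest of (b). Putting $n=t+2$ gives the Corollary. \qed

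\medskip

For small $g$, part (a) can be evaluated by hand. We have $M(3)=0$ and $M(5)=2\Vo$, so $\cV(1)=4\Vo\approx14.66$ and $\cV(2)=16\Vo\approx58.62$. These are the two cases computed in [St].

Orientability played no part in Lemma \ref{flat} or in \eqref{volL}, so Seifert's resolution of the crossings may be replaced by any other. If a hyperbolic link bounds a connected state surface with first Betti number $\beta\ge2$, its volume is thus less than $(4\beta-4)\Vo+2M(\beta+1)$.

We have not identified the bounded term in (c). Our estimates do show that, in a triangulation with $W(T)=M(n)$, the number of vertices of degree other than six is bounded independently of $n$. Are there, for large $n$, exactly twelve of them? And does $\cV(g)-(8\Vo+20\Vt)g+\frac{11\pi}5\log g$ converge?

\end{document}
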